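# Optimal flux concentration for a portable magnetometer based on nitrogen-vacancy ensembles in diamond

Claude

*Autonomous unpublished manuscript*

## Abstract

Size and laser power limit the sensitivity of portable nitrogen-vacancy (NV) magnetometers. Flux concentrators help, but their best possible performance has not, to our knowledge, been determined. Here, we show that no passive soft-magnetic structure in a ball of radius $R$ gives a diamond of volume $V$ a field gain above $\sqrt{\pi R^3/V}+1/2$. Laminates attain this limit asymptotically, even along three axes at once, and we find the condition under which finite permeability and thermal noise become negligible. At equal size and gap volume, the gain of the benchmark ferrite bowtie is exceeded 3.6-fold by a laminate of the same ferrite, and 2.5-fold by two simple, ideally permeable poles. For the readout of the $344\ \mathrm{pT\,Hz^{-1/2}}$ sensor of Stürner et al., the two poles give a projected $0.54\ \mathrm{pT\,Hz^{-1/2}}$. The work is theoretical and reports no measurement or simulation.

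## 1. Introduction

NV centers in diamond measure magnetic fields at room temperature and can be packaged into small instruments. [1] Stürner et al. integrated all components of such a sensor and reached $344\ \mathrm{pT\,Hz^{-1/2}}$ with 23.5 mW of laser light. [2] They named flux concentrators as a route to better sensitivity, and cautioned that these could restrict vector operation.

Later sensors reached $30\ \mathrm{pT\,Hz^{-1/2}}$ with fiber coupling, [3] $2.93\ \mathrm{pT\,Hz^{-1/2}}$ with 210 mW, [4] and $0.46\ \mathrm{pT\,Hz^{-1/2}}$ with several watts. [5] Among concentrators, the centimeter-scale ferrite bowtie of Fescenko et al. has a gain of about 250 and yields $0.9\ \mathrm{pT\,Hz^{-1/2}}$. [6] Xie et al. reported about $0.2\ \mathrm{pT\,Hz^{-1/2}}$ with a concentrator, the lowest low-frequency value known to us. [7] An isotropic three-axis gain of 19 has also been demonstrated. [8] It is well known that narrower gaps raise the gain. On the theoretical side, Navau et al. found a cylindrical shell that transfers all its field energy to its core, but it needs a strongly diamagnetic component. [9]

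Here, we optimize over all passive soft-magnetic structures and all diamond shapes in three dimensions. The upper limit is a static relative of impedance matching and of the energy-conservation bounds of photonics. [10] The constructions use standard lamination [11] and the staircase idea of Faraco. [12] The noise bound uses a commutator argument of Rochberg and Weiss and of Iwaniec and Sbordone. [13] [14] The new results are the sharp gain limit, its three-axis attainment, the noise threshold and the certified two-pole design.

## 2. Materials and methods

The diamond $D$, of volume $V$, and the concentrator lie in a ball $\Omega$ of radius $R$ and volume $V_\Omega$. We write $\nu=V/V_\Omega$ and $\Lambda=\ln(1/\nu)$. The material obeys $\mathbf M=\chi\mathbf H$, where $\chi(\mathbf x)$ is symmetric, vanishes in $D$, and satisfies $0\le\chi\le\mu-1$. This covers soft ferromagnets and their composites. It excludes superconductors, moving magnets, pumped cores and resonant circuits.

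A small, uniform, quasi-static field is applied along the unit vector $\mathbf e$. The sensor reports the integral over $D$ of the local field against a weight $\mathbf w$. Its readout noise power is $N\|\mathbf w\|^2$, where $\sqrt N$ is the volume-normalized sensitivity and $\|\cdot\|$ is the $L^2$ norm. Uniform illumination with one photodiode corresponds to constant $\mathbf w$ and a bare sensitivity $\eta_d=\sqrt{N/V}$.

It is convenient to regard $\mathbf w$ as a permanent magnetization, with no applied field. Let $\mathbf H$ and $\mathbf M$ be the field and magnetization that it induces. By reciprocity (Section S1), the sensor's response to a unit applied field is $m=\mathbf e\cdot\int(\mathbf w+\mathbf M)$, which we take to be positive. The gain is $G=m/(\sqrt V\|\mathbf w\|)$. For constant $\mathbf w$, this is the mean field amplification in the diamond.

The fluctuation-dissipation theorem gives the magnetization noise in terms of the same $\mathbf M$. [15] The sensitivity $\eta$ therefore satisfies

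$$\eta^2=\frac{N}{G^2V}+\Theta\,\frac{\|\mathbf M\|^2}{m^2},\qquad \Theta=\frac{2\mu_0k_BT}{\omega}\,\frac{\chi''}{|\chi|^2}. \tag{1}$$

Spectra are double-sided, and losses are treated to first order. The designs use one ferrite with parameters $\mu$ and $\Theta$. The limits also hold for lossier materials.

We consider two structures.

**Laminate.** A stack of diamond and ferrite plates normal to $\mathbf e$ is cut into sheets parallel to $\mathbf e$, separated by air. The result can replace the diamond in a further, coarser step of the same kind. After $n$ steps, the composite fills $\Omega$.

**Two poles.** The upper pole is the solid spherical sector $\cos\theta\ge\sqrt{3/5}$, of half-angle $39.2^\circ$. Its tip is widened into a cylindrical neck of radius $a$ and cut off at $z=g/2$. The lower pole is its mirror image. A diamond disc of radius $a$ and thickness $g$ fills the gap.

## 3. Theoretical results

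We define

$$G_0=\sqrt{\frac{\pi R^3}{V}},\qquad \eta_0=\sqrt{\frac{N}{\pi R^3}},\qquad \zeta=\frac1\mu+\frac\Theta N .$$

First, we determine the optimal gain. For $\nu\le1/3$, the supremum over all structures, diamond shapes and weights satisfies

$$\left(\frac1{G_0}+\frac1\mu\right)^{-1}\le\ \sup G\ \le\ G_0+\frac12 . \tag{2}$$

The upper bound is proved in Section S1. The lower bound is reached by the one-step laminate (Section S2). Thus $G_0$ is the optimal gain, with the exact constant, whenever $1\ll G_0\ll\mu$.

In the same regime, vector operation costs no gain. Three interleaved families of laminated rods, each containing a diamond volume $V$, fit into the same ball. Each family amplifies one Cartesian component by $G_0(1-o(1))$ (Section S3). With separate readouts, all three components reach the single-axis limit simultaneously.

Second, we include thermal noise and allow $G_0$ to exceed $\mu$. Let $\eta_{\rm opt}$ be the infimum of Equation (1). For $\nu\le1/3$ and $\zeta\le0.04$, multi-step laminates give

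$$\eta_{\rm opt}\le\eta_0\exp\!\left[1.65\,(\Lambda+2)\sqrt\zeta\,\right]. \tag{3}$$

Conversely, for every $Q\ge1$ there is a $c_Q>0$ such that, for all sufficiently small $\nu$, any sensor with $\eta\le Q\eta_0$ has

$$\eta^2\ge\eta_0^2\left[1-\frac{Q}{G_0}+c_Q\,\zeta\Lambda^2\right]. \tag{4}$$

The proofs are in Sections S2 and S4. As $\nu\to0$, it follows that **$\eta_{\rm opt}/\eta_0\to1$ if and only if $\zeta\Lambda^2\to0$**. The ratio stays bounded if and only if $\zeta\Lambda^2$ does. The diamond volume, and hence the laser power at fixed intensity, enters this condition only through a logarithm.

Third, we certify the two-pole design. For ideally permeable poles with $g\le\min(a,R/100)$, $a\le R/2$ and $\pi a^2/g\ge R$, Section S5 proves

$$G\ \ge\ \frac{5.55\,R^2}{g\left[\,4.97\,R+\pi a^2/g+2a\ln(a/g)+10\,a\,\right]} . \tag{5}$$

With the matched choice $\pi a^2/g=4.97R$, this bound tends to more than $0.70\,G_0$ as $\nu\to0$. By contrast, two ideal poles around a cubic diamond have $G\le2R/g$, so that $G/G_0\to0$.

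Finally, we compare with the benchmark bowtie. [6] It consists of two 10 mm cones with 10 mm bases, 0.37 mm tip faces, a 43 µm gap and $\mu\approx6500$. These dimensions are quoted from memory, and the comparison scales as $(R^3/V)^{1/2}$. They give $R=11.2$ mm and a gap volume of $4.6\times10^{-3}\ \mathrm{mm^3}$. The same values suit the sensor of Stürner et al., whose smallest coil winding is 22.5 mm across and whose illuminated volume is $2.2\times10^{-3}\ \mathrm{mm^3}$.

**Table 1.** Gain for $R=11.2$ mm. The two-pole values are for ideal poles, with $(a,g)=(0.415\text{ mm},\,8.5\text{ µm})$ and $(1.21\text{ mm},\,61\text{ µm})$. The laminate values are for $\mu=6500$.

| $V$ (mm³) | Bowtie, measured [6] | Two poles | Laminate | Any structure |
|---|---|---|---|---|
| 0.0046 | ≈ 250 | ≥ 646 | ≥ 917 | ≤ 980.1 |
| 0.28 | – | ≥ 75 | ≥ 123 | ≤ 126.1 |

At these parameters, no structure in the class can exceed the gain of the laminate by more than 7%.

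**Table 2.** Projected sensitivity in $\mathrm{pT\,Hz^{-1/2}}$ at 100 Hz and 300 K, for $\mu=6500$ and an assumed loss factor $\chi''/|\chi|^2=10^{-6}$. Each row assumes that the bare sensitivity $\eta_d$ survives the reshaping of the diamond. The two-pole column includes the estimated corrections of Section S5.

| Readout | $V$ (mm³) | $\eta_d$ | Reported | Two poles | Laminate | Limit |
|---|---|---|---|---|---|---|
| Stürner et al. [2] | 0.0046 | 344 | 344 | 0.54 | 0.38 | 0.35 |
| Fescenko et al. [6] | 0.0046 | 225 | 0.9 | 0.36 | 0.25 | 0.23 |
| Araki et al. [4] | 0.28 | 2.93 | 2.93 | 0.041 | 0.028 | 0.023 |

## 4. Discussion and outlook

The first row of Table 2 shows that a 23.5 mW readout could surpass the 200 mW bowtie sensor at the same size. The third row lies about five times below the lowest low-frequency value known to us. [7] The gain acts before the readout, so it also reduces the effect of the laser noise to which Stürner et al. attribute their distance from the shot-noise limit.

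The claims do not all have the same status. Equations (2) to (5) and the bounds in Table 1 are proved within the model. The laminates are limits of finely layered structures, and serve to establish the optimum rather than to guide fabrication. The constant $c_Q$ is too small to be useful numerically. For the two poles, the corrections for finite permeability and thermal noise are magnetic-circuit estimates. Table 2 is a projection, and falls short of an experimental record.

A device would have to guide light through the thin disc and deliver microwaves between the poles. It would also have to null the Earth's field and supply a quiet bias field. Equation (5) certifies the mean gain, not its uniformity. At the 1.07 mT bias and 92 kHz linewidth of Stürner et al., the 8.5 µm gap must be parallel to about 25 nm; a lower bias relaxes this. Eddy currents, Barkhausen noise and ambient fields are not modeled, and the spatial resolution becomes of order $R$.

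## 5. Conclusion

For a small diamond and a sufficiently good ferrite, the best sensitivity available from passive soft-magnetic concentration is $\sqrt{N/(\pi R^3)}$. Material imperfections are negligible exactly when $\zeta\Lambda^2$ is small. The benchmark bowtie reaches about 26% of the optimal gain. At the same size and gap volume, two ideal sector poles reach at least 65%, and a laminate of real ferrite at least 93%.

# Supplementary Information

## S1 Reciprocity and gain limit

Let $\Pi$ be the orthogonal projection onto gradient fields in $L^2(\mathbb R^3)$. Magnetostatics gives $\mathbf H=-\Pi(\mathbf w+\mathbf M)$. In an applied unit field, the field is instead $\mathbf H_a=\mathbf e-\Pi\mathbf M_a$, with $\mathbf M_a=\chi\mathbf H_a$. Hence

$$\int(\mathbf w+\mathbf M)\cdot\mathbf H_a=m+\int\mathbf H\cdot\mathbf M_a .$$

Symmetry of $\chi$ gives $\mathbf M\cdot\mathbf H_a=\mathbf H\cdot\mathbf M_a$. Therefore $\int\mathbf w\cdot\mathbf H_a=m$, which is the reciprocity relation.

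Next, $\|\mathbf H\|^2=-\int(\mathbf w+\mathbf M)\cdot\mathbf H$, and $\mathbf M\cdot\mathbf H\ge|\mathbf M|^2/\mu$ pointwise. Completing the square gives

$$\|\mathbf H+\mathbf w/2\|^2\le\|\mathbf w\|^2/4-\|\mathbf M\|^2/\mu. \tag{S1}$$

Let $\mathbf k$ be the gradient field that equals $-\mathbf e$ in $\Omega$ and is a dipole field outside. Then $\|\mathbf k\|^2=4\pi R^3$, and

$$m=-\int(\mathbf w+\mathbf M)\cdot\mathbf k=\int\mathbf H\cdot\mathbf k=\int(\mathbf H+\mathbf w/2)\cdot\mathbf k+\frac12\int\mathbf w\cdot\mathbf e .$$

The Cauchy–Schwarz inequality and (S1) yield

$$m-\tfrac12\sqrt V\|\mathbf w\|\le\sqrt{\pi R^3\left(\|\mathbf w\|^2-4\|\mathbf M\|^2/\mu\right)} . \tag{S2}$$

Division by $\sqrt V\|\mathbf w\|$ proves $G\le G_0+1/2$. The same proof applies to any housing, with $4\pi R^3$ replaced by its polarizability when perfectly permeable.

## S2 Laminates

Take $\mathbf e$ along $z$, and let material $n$ be diamond with constant $\mathbf w\parallel\mathbf e$. For $k=n-1,\dots,0$, form material $k$ in two stages:

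1. Layer material $k+1$, with fraction $d_k$, and ferrite, with interfaces normal to $z$.
2. Layer this stack, with fraction $f_k$, and air, with interfaces normal to $x$.

We use the standard lamination theorem. [11] [16] As successive length scales separate, the fields approach in mean square the layerwise constant fields that satisfy the interface conditions. In particular, $G$ and $\|\mathbf M\|$ converge.

All these fields point along $z$. Write $B=H+M+w$, and let $B_k,H_k$ be the averages in material $k$. Continuity of $B$ in stage 1 and of $H$ in stage 2 gives

$$B_k=f_kB_{k+1}+(1-f_k)H_k,\qquad H_k=d_kH_{k+1}+(1-d_k)B_{k+1}/\mu .$$

Material 0 fills the ball, so $B_0=-2H_0$. We normalize $H_0=-1$, which gives $m=3V_\Omega$.

Put $A_k=\prod_{j<k}f_j$ and $L_k=\prod_{j<k}d_j$. The variables $\Phi_k=A_kB_k$ and $U_k=-L_kH_k$ start from $\Phi_0=2$ and $U_0=1$, and obey

$$\Phi_{k+1}=\Phi_k+c_kU_k,\qquad U_{k+1}=U_k+r_k\Phi_{k+1}/\mu, \tag{S3}$$

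where $c_k=(1-f_k)A_k/L_k$ and $r_k=(1-d_k)L_k/A_{k+1}$. In particular, $\Phi_1\le3$.

Choose $A_n=\sqrt{3\nu}$ and $L_n=\sqrt{\nu/3}$, so that the diamond fraction is $\nu$. In the diamond, $w=B_n-H_n$, and $G=3/(\nu w)$. The ferrite added in step $k$ has volume fraction $(1-d_k)A_{k+1}L_k$, and $|M|\le B_{k+1}$ there. Thus

$$G=\frac{6\,G_0}{\Phi_n+3U_n},\qquad \frac{\|\mathbf M\|^2}{m^2}\le\frac1{9V_\Omega}\sum_{k=0}^{n-1}r_k\Phi_{k+1}^2 . \tag{S4}$$

**One step.** Here $r_0\le2G_0/3$, so $U_1\le1+2G_0/\mu$. Equation (S4) gives the lower bound in (2), together with $\|\mathbf M\|^2/m^2\le2G_0/(3V_\Omega)$. This case supplies the second row of Table 1.

**Several steps.** Take $1\le\kappa\le2G_0/3$ and define $q$ by $\kappa q^n=2G_0/3$. Set $A_k=A_nq^{n-k}$ for $k\ge1$ and $L_k=q^{-k}$ for $k<n$. All fractions then lie in $(0,1]$. Moreover, $c_k\le1/\kappa$ for $k\ge1$, and $r_k\le q\kappa$ for all $k$.

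For the first row of Table 1, take $G_0=979.5$, $n=2$ and $\kappa=4$, so that $q\kappa=51.1$. Equation (S3) gives $U_1\le1.024$, $\Phi_2\le3.256$ and $U_2\le1.050$. Hence $G\ge917$ and $\|\mathbf M\|^2/m^2\le112/V_\Omega$.

To prove (3), take $n=\lceil\ln G_0\rceil\le\Lambda/2+1$, so that $q\le e$. The two updates in (S3) multiply $\Phi+3U$ by at most $1+1/(3\kappa)$ and $1+3e\kappa/\mu$, respectively, apart from the first update, which brings it to at most 6. Thus

$$\Phi_n+3U_n\le6e^E,\qquad E=\frac n{3\kappa}+\frac{3en\kappa}\mu .$$

Equations (1) and (S4) now give

$$\frac{\eta^2}{\eta_0^2}\le e^{2E}\left(1+\frac{3en\kappa\Theta}N\right)\le\exp\left(\frac{2n}{3\kappa}+6en\kappa\zeta\right).$$

The choice $\kappa=1/(3\sqrt{e\zeta})$ satisfies $\kappa\ge1$ and gives $\eta\le\eta_0\exp(2n\sqrt{e\zeta})$, which implies (3).

If this $\kappa$ exceeds $2G_0/3$, use the one-step laminate instead. It has $\eta\le\eta_0e^{G_0\zeta}$, and in this case $G_0\zeta<\sqrt\zeta$. So (3) holds again.

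## S3 Three axes

Take three disjoint periodic families of thin rods, parallel to the coordinate axes, with spacing much larger than their width. Each family has volume fraction $f=\sqrt{3\nu}$. Each rod is a fine stack of ferrite and diamond plates with diamond fraction $d=\sqrt{\nu/3}$. Its axial permeability is $\mu_r=1/[d+(1-d)/\mu]$, and its transverse permeability is at least 1. For $1\ll G_0\ll\mu$, we have $f\to0$ and $\mu_rd\to1$.

For a unit mean field $\mathbf h$, we use two trial fields.

- The trial potential is $-\mathbf h\cdot\mathbf x$, made constant across each rod's cross-section by interpolation within a tube of twice the rod's width.
- The trial flux is $\mathbf h$, with $(\mu_r-1)h_j$ added along the rods of family $j$. It is divergence-free.

These fields satisfy the constitutive law except for a bounded mismatch on a volume fraction $O(f)$. By the Prager–Synge identity, the squared energy-norm error of each trial field is at most the mismatch energy, which is $O(f)$. [17]

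The effective permeability is therefore $[1+f(\mu_r-1)]I+o(1)=4I+o(1)$. A ball of this composite has internal mean field $\mathbf e/2+o(1)$. The plates of family $j$ then carry the field $\mu_re_j/2=G_0e_j(1+o(1))$. Their root-mean-square error is $O(\sqrt{f/\nu})=o(G_0)$, which proves the claim.

## S4 Necessity of the logarithm

By the Calderón–Zygmund theorem, $I-\Pi$ is bounded on $L^r$ by a constant $K\ge1$, uniformly for $7/6\le r\le4$. Let $0<\varepsilon\le1/14$ and $1/p=1/2+\varepsilon$, and let $p'$ be the conjugate exponent. Put $\mathbf f=|\mathbf H|^{p-2}\mathbf H$. We first show that

$$\|(I-\Pi)\mathbf f\|_{p'}\le8K\varepsilon\,\|\mathbf H\|_p^{p-1}. \tag{S5}$$

The argument follows [13] [14]. Normalize $\|\mathbf H\|_p=1$ and take any $\mathbf g$ with $\|\mathbf g\|_p=1$. The function

$$F(z)=\int|\mathbf g|^{p-2-z}\,\mathbf g\cdot(I-\Pi)\left(|\mathbf H|^z\mathbf H\right)$$

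is analytic for $|z|<1/2$. Hölder's inequality with $r=p/(1+\operatorname{Re}z)$ gives $|F|\le K$. Also $F(0)=0$, because $\mathbf H$ is a gradient. The Schwarz lemma gives $|F(p-2)|\le2K(2-p)\le8K\varepsilon$. Taking the supremum over $\mathbf g$ proves (S5).

Passivity gives $\mathbf M\cdot\mathbf f\ge0$, so

$$\|\mathbf H\|_p^p=-\int(\mathbf w+\mathbf M)\cdot\Pi\mathbf f\le-\int\mathbf w\cdot\Pi\mathbf f+\int\mathbf M\cdot(I-\Pi)\mathbf f .$$

Together with (S5), this implies $\|\mathbf H\|_p\le(K+1)\|\mathbf w\|_p+8K\varepsilon\|\mathbf M\|_p$.

The demagnetizing factor of a ball is $1/3$, so $\int_\Omega\mathbf H\cdot\mathbf e=-m/3$. Hölder's inequality on $\Omega$ and on $D$ then gives

$$\frac13\le\frac{2(K+1)}{\sqrt3}\,\nu^\varepsilon\,\frac{G_0}G+8K\varepsilon t,\qquad t=\frac{\sqrt{V_\Omega}\,\|\mathbf M\|}m .$$

If $\eta\le Q\eta_0$, then $G\ge G_0/Q$ by (1). Choose $\varepsilon=\ln[7(K+1)Q]/\Lambda$, which is admissible for small $\nu$. The first term is then below $1/6$, so

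$$t\ge\frac{\Lambda}{48K\ln[7(K+1)Q]} .$$

Finally, squaring (S2) and inserting it into (1) gives

$$\frac{\eta^2}{\eta_0^2}\ge\left(1-\frac1{2G}\right)^2+\frac34\,\zeta t^2 .$$

This proves (4).

## S5 Two-pole concentrator

Hold the ideal poles at magnetic potentials $\pm1/2$. Let $C$ be the Dirichlet energy of the resulting potential and $m_1$ its dipole moment. By Green's identity, floating poles in a unit applied field acquire the potential difference $m_1/C$. Integrating across the gap gives the exact mean gain

$$G=\frac{m_1}{gC}. \tag{S6}$$

Each pole carries magnetic charge of one sign, so $m_1/C$ is the distance between the charge centroids. It is at most $2R$, which gives $G\le2R/g$.

### Complete sectors

Set $R=1$, $x=\cos\theta$, $x_0=\sqrt{3/5}$ and $\lambda=\operatorname{artanh}x_0=1.03172$. The angle is chosen so that the Legendre polynomial $P_3$ vanishes at $x_0$.

Inside the ball, take the trial potential $\tilde\phi=\operatorname{artanh}(x)/(2\lambda)$, clipped at $\pm1/2$. Its interior energy is $\pi/\lambda=3.0450$. Outside, take the harmonic extension $\sum a_lr^{-l-1}P_l(x)$. Integration by parts gives, for odd $l$,

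$$a_l=\frac{(2l+1)P_l(x_0)}{2\lambda\,l(l+1)} .$$

Thus $a_1=0.56309$ and $a_3=0$. The dipole moment is $4\pi a_1=7.0760$, and the exterior dipole energy is $8\pi a_1^2/3=2.6563$. The remaining exterior energy is

$$E_h=\frac\pi{\lambda^2}\sum_{l\ge5,\ \rm odd}\frac{(2l+1)P_l(x_0)^2}{l^2(l+1)}<0.0632 .$$

Here we used $P_5(x_0)=-0.54x_0$ and $P_7(x_0)=-0.176x_0$. For $l\ge9$ we used $P_l^2\le2/(\pi l\sin\theta)$ [18] and $\sum_{l\ge9,\,\rm odd}l^{-3}\le1/256$. The total trial energy is below $5.765$.

Let $\phi$ be the true potential and $u=\tilde\phi-\phi$. Then $u$ is odd in $z$ and vanishes on the sectors. Denote its energy by $y^2$ and its dipole moment by $m_u=3\int_Sxu$, where $S$ is the unit sphere.

In the Dirichlet inner product, $\phi$ is orthogonal to $u$. Hence the true energy is below $5.765-y^2$, and $y^2$ equals the inner product of $\tilde\phi$ with $u$. The interior contribution to this product vanishes, since $\tilde\phi$ is harmonic in the air and independent of $r$. The exterior contribution gives

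$$y^2\le\tfrac23a_1m_u+\sqrt{E_h}\,y. \tag{S7}$$

We next bound $m_u$. The harmonic function $\psi=-r^3P_3(x)$ is positive for $0<x<x_0$, and $\partial_r\psi=3\psi$ on $S$. Integrating $|\nabla u|^2\ge\nabla\psi\cdot\nabla(u^2/\psi)$ shows that the interior energy of $u$ is at least $3\int_Su^2$.

Only odd harmonics occur in $u$, so its exterior energy is at least $4\int_Su^2-2m_u^2/(12\pi)$. On $S$, the function $u$ is supported in $|x|\le x_0$, so Cauchy–Schwarz gives $\int_Su^2\ge m_u^2/(12\pi x_0^3)$. Altogether,

$$y^2\ge\frac{7x_0^{-3}-2}{12\pi}\,m_u^2,\qquad\text{so}\qquad|m_u|\le1.70\,y .$$

Equation (S7) now gives $y\le0.892$.

### Gap and necks

By the maximum principle in $z>0$, enlarging a pole increases $m_1$. The removed tip lies within $r\le r_t=g/(2x_0)$, where the harmonic function $r_t^2x/(2x_0r^2)$ is at least $1/2$. Removing it therefore lowers $m_1$ by at most $2\pi r_t^2/x_0<3.4g^2$. For $g\le1/100$, we obtain $m_1\ge7.075-1.70y$.

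The neck meets the cone at height $h=a\sqrt{3/2}$. Put $b(s)=\min(2s/g,\,1,\,h/s)$, and define a neck potential in $z>0$ as follows:

- Within radius $a$ of the axis, it is $b(z)/2$.
- Elsewhere, it is $\beta\,b(s)/\pi$. Here $(s,\beta)$ are polar coordinates about the circle of radius $a$ in the plane $z=0$, with $0\le\beta\le\pi/2$.

This potential is continuous, equals $1/2$ on the neck and vanishes at $z=0$. Use $\int_0^{\pi/2}(1+\beta^2)\,d\beta=2.863$ and $\int_0^{\pi/2}(1+\beta^2)\cos\beta\,d\beta=1.467$. Its energy in both half-spaces is then at most

$$\frac{\pi a^2}g+\frac{\pi a^2}{6h}+2a\ln\frac{2h}g+3.65a+3.15h\ \le\ C_n:=\frac{\pi a^2}g+2a\ln\frac ag+10a .$$

The pointwise maximum of $\phi$ and the neck potential is admissible for the actual pole. Its energy is at most the sum of the two energies, so $C\le5.765-y^2+C_n$. Equation (S6) gives

$$gG\ge\frac{7.075-1.70y}{5.765-y^2+C_n} .$$

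For $C_n\ge1$, the right-hand side decreases on $0\le y\le0.892$. Evaluating it at $y=0.892$ and restoring $R$ proves (5).

### Estimated corrections

The following are magnetic-circuit estimates, not bounds. The two necks and cones have series reluctance $\mathcal R/\mu$, where

$$\mathcal R\approx\frac{2h}{\pi a^2}+\frac{\sqrt{1-x_0^2}}{\pi(1-x_0)a}=\frac{1.67}a .$$

This lowers the gain by the fraction $(\mathcal R/\mu)\left[1/(5R)+g/(\pi a^2)\right]^{-1}$. For the two designs of Table 1, that is about 2% and 0.7%.

The charge centroids are about $1.1R$ apart, so $\|\mathbf M\|^2/m^2\approx\mathcal R/(1.1R)^2$. With $\Theta=1.66\times10^{-35}\ \mathrm{T^2\,m^3\,Hz^{-1}}$, as in Table 2, the thermal noise is about $21$ and $12\ \mathrm{fT\,Hz^{-1/2}}$, respectively.
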